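\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Divisibility of spin character values]{Divisibility of spin character values of the symmetric group}
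\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Miller's divisibility conjecture for the double covers of the symmetric group: any fixed integer divides almost all entries of the spin character table. At the prime $2$ we classify the odd entries, count them exactly, and show that almost all \emph{nonzero} entries are divisible by $2^{\lfloor c\sqrt n\rfloor}$ for a constant $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

The character table of the symmetric group $S_n$ is a square array of integers. On the basis of extensive computations, Miller conjectured in \cite{Mi1,Mi2} that almost all of its entries are divisible by any fixed integer as $n\to\infty$. Divisibility along particular columns was studied in \cite{GPS,Mo}. Peluse proved the conjecture for the modulus $2$ \cite{Pe}. Later Peluse and Soundararajan proved it for primes \cite{PS1} and then for prime powers up to $10^{-3}\log n/(\log\log n)^2$ \cite{PS2}. These theorems count zeros among the divisible entries, and the proportion of zeros is not known. Thus they leave open whether almost all nonzero entries are even, and they give only upper bounds for the number of odd entries.

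The projective representations of $S_n$ have a parallel theory, due to Schur \cite{Sch}, in which Schur functions are replaced by Q-functions. Apart from values which vanish automatically or are given by a closed formula, the spin characters of a double cover $\widetilde S_n$ form a square integer table $(\zeta^\la_\rho)$. Its rows are indexed by the strict partitions of $n$, and its columns by the partitions of $n$ into odd parts. Bessenrodt and Olsson determined the largest power of $2$ dividing a whole column of this table \cite{BO}. To our knowledge, Miller's problem has not been settled for it. Note that it is an exponentially small part of the character table of $\widetilde S_n$, so the results for $S_n$ say nothing about it.

The main result of this paper solves Miller's problem for the spin character table: \emph{for every fixed $m$, the proportion of entries not divisible by $m$ tends to $0$}, with a power saving in $n$ (Theorem \ref{main}). The modulus may also grow. Almost every entry is divisible simultaneously by all $m\leq n$ whose prime factors are at most $\log n/(14\log\log n)$ (Theorem \ref{unif}).

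At the prime $2$ we answer the spin versions of the two finer questions above. First, we list all the odd entries (Theorem \ref{odd}). Their number is given by an exact formula, and is asymptotic to
\[\frac{n^{1/4}}{4\cdot 24^{1/4}}\,e^{\pi\sqrt{n/6}}\]
(Corollary \ref{count}). Second, almost all \emph{nonzero} entries are divisible by $2^{\lfloor c\sqrt n\rfloor}$ (Theorem \ref{nonzero}), so that here divisibility is not an effect of the zeros. Moreover, almost every entry either vanishes or has $2$-adic valuation $n^{1/2+o(1)}$, even after the power of $2$ in Schur's normalization is removed (Theorem \ref{typ}). We know of no counterparts of these three results for $S_n$.

Our starting point is Jing's construction of the Q-functions by a twisted vertex operator \cite{J}. It expresses a character value as a sum of multinomial coefficients times vacuum expectations, and we bound the $2$-adic valuation of each term by a distance between $\la$ and the image of $\rho$ under Glaisher's bijection. The relevance of that bijection was found in \cite{BO}. For odd primes we follow the strategy of \cite{Pe,PS1}, which merges small cycles into a long one that the character cannot accommodate. We pass to prime powers by merging many disjoint groups of cycles at once (Prop. \ref{merge}), instead of by the abacus argument of \cite{PS2}.

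The paper is arranged as follows. In $\S 2$ we fix notation and collect facts on spin characters and random partitions. In $\S 3$ we derive the expansion (\ref{exp}) and estimate its terms. The prime $2$ is treated in $\S 4$. In $\S 5$ we treat odd primes, prove the main theorem, and state a question which our method leaves open.

\section{Background}

\subsection{Notation and definitions}
For a partition $\rho$, let $|\rho|$ be its size, $\ell(\rho)$ its length and $m_k(\rho)$ the multiplicity of $k$ in it, and put $z_\rho=\prod_k k^{m_k(\rho)}m_k(\rho)!$. Denote by $\sD_n$ (resp. $\sO_n$) the set of partitions of $n$ into distinct (resp. odd) parts. A strict partition is identified with the set of its parts, and $\#$ denotes cardinality. Let
\[d(n)=\#\sD_n=\#\sO_n,\qquad d_o(n)=\#(\sD_n\cap\sO_n).\]
We use the classical asymptotic formulas (see \cite[Ch. 6]{An})
\begin{equation}\label{asy}
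d(n)\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}n^{3/4}},\qquad
d_o(n)\sim\frac{e^{\pi\sqrt{n/6}}}{2\cdot24^{1/4}n^{3/4}}.
\end{equation}

\emph{Glaisher's bijection} $\sO_n\to\sD_n$, $\rho\mapsto\rho^*$, repeatedly replaces two equal parts by their sum. Thus, for odd $k$, the number $2^jk$ is a part of $\rho^*$ if and only if $2^j$ occurs in the binary expansion of $m_k(\rho)$.

We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$. The symbol $\bP$ refers to the uniform distribution on $\sD_n\times\sO_n$. Implied constants are absolute unless a dependence is indicated, and $n$ is assumed large in all estimates.

\subsection{Spin characters and Schur's Q-functions}
Let $\pw_k$ be the $k$th power sum and $\Ga=\mathbb Q[\pw_1,\pw_3,\pw_5,\dots]$, with the scalar product
\[\lan\pw_\rho,\pw_\sigma\ran=2^{-\ell(\rho)}z_\rho\,\delta_{\rho,\sigma}.\]
The adjoint of multiplication by $f\in\Ga$ is denoted by $f^\perp$, so that $\pw_k^\perp=\frac k2\,\partial/\partial\pw_k$. For Schur's Q-functions $Q_\la\in\Ga$ we refer to \cite[Ch. III, \S8]{Mac}. Put
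\[X^\la_\rho=\lan\pw_\rho,Q_\la\ran,\qquad \la\in\sD_n,\ \rho\in\sO_n.\]

We recall Schur's description of the spin characters \cite{Sch} (see also \cite[Ch. 8]{HH}). Each $\la\in\sD_n$ labels one irreducible spin character of $\widetilde S_n$ if $n-\ell(\la)$ is even, and two if it is odd. These characters vanish at every element whose cycle type is neither in $\sO_n$ nor equal to $\la$. At the two lifts of a permutation of cycle type $\rho\in\sO_n$ they take the values $\pm\zeta^\la_\rho$, where $\zeta^\la_\rho$ is the integer
\begin{equation}\label{schur}
\zeta^\la_\rho=2^{\lfloor(\ell(\rho)-\ell(\la))/2\rfloor}X^\la_\rho .
\end{equation}
We call $(\zeta^\la_\rho)$ the \emph{spin character table}. It has $d(n)^2$ entries.

\subsection{Random partitions}
Throughout the paper,
\[s=\frac{\sqrt{12n}}{\pi},\qquad \xi=e^{-1/s}.\]
We use Fristedt's conditioning device \cite{Fr}. In the \emph{odd model}, the multiplicities $m_k$ for odd $k$ are independent, with $\Pr(m_k\geq a)=\xi^{ka}$. In the \emph{strict model}, each $k\geq1$ is a part independently with probability $\xi^k/(1+\xi^k)$.

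\begin{lem}\label{cond}
If a set of partitions has probability $\eta$ in the odd (resp. strict) model, then it contains a proportion $O(n^{3/4}\eta)$ of $\sO_n$ (resp. $\sD_n$).
\end{lem}
\begin{proof}
In both models each admissible partition of $n$ has probability $\xi^n/Z$, where
\[Z=\prod_{k\text{ odd}}(1-\xi^k)^{-1}=\prod_{k\geq1}(1+\xi^k)\leq\exp\int_0^\infty\log(1+e^{-y/s})\,dy=e^{\pi^2s/12}.\]
Since $n/s+\pi^2s/12=\pi\sqrt{n/3}$, formula (\ref{asy}) gives $d(n)\xi^n/Z\gg n^{-3/4}$.
\end{proof}

\begin{lem}\label{len}
There is a constant $C$ such that all but a proportion $O(1/n)$ of the $\rho\in\sO_n$ satisfy
\[\big(\tfrac12-o(1)\big)s\log s\leq\ell(\rho)\leq Cs\log s.\]
\end{lem}
\begin{proof}
In the odd model $\bE m_k=(e^{k/s}-1)^{-1}\leq s/k$ and $\bE m_k^2=\bE m_k+2(\bE m_k)^2$. Hence $\ell=\sum m_k$ has mean $\frac12s\log s+O(s)$, and $\sum\bE m_k^2=O(s^2)$. For $\theta>0$ we have $\bE e^{-\theta m_k}\leq\exp(-\theta\,\bE m_k+\frac12\theta^2\bE m_k^2)$. Therefore
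\[\Pr\big(\ell\leq\bE\ell-s(\log s)^{3/4}\big)\leq\exp\big(-c(\log s)^{3/2}\big)\]
for some $c>0$. For the upper bound take $\theta=1/(2s)$. Then
\[\bE e^{\theta\ell}=\prod_{k\text{ odd}}\Big(1+\frac{1-e^{-\theta}}{e^{(k-1/2)/s}-1}\Big)\leq s^{O(1)},\]
so $\Pr(\ell>Cs\log s)\leq n^{-2}$ if $C$ is large enough. Now apply Lemma \ref{cond}.
\end{proof}

\section{A vertex operator expansion of spin characters}

The twisted vertex operator on $\Ga$ is
\[Y(z)=\sum_{a\in\bZ}Y_az^a=\exp\Big(\sum_{k\text{ odd}}\frac{2\pw_k}{k}z^k\Big)\exp\Big(-\sum_{k\text{ odd}}\frac{2\pw_k^\perp}{k}z^{-k}\Big).\]
By \cite[Prop. 4.15, Theorem 5.9]{J}, where the modes are indexed with the opposite sign,
\begin{equation}\label{cl}
Y_aY_b+Y_bY_a=2(-1)^a\delta_{a+b,0},\qquad Q_\la=Y_{\la_1}\cdots Y_{\la_l}(1)
\end{equation}
for any strict partition $\la$ of length $l$. It is immediate from the definition that
\begin{equation}\label{com}
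[\pw_k^\perp,Y_a]=Y_{a-k}\quad(k\text{ odd}),\qquad Y_a(1)=0\quad(a<0).
\end{equation}

\begin{defn}
For $b\in\bZ^l$, let $W(b)$ be the coefficient of $z_1^{b_1}\cdots z_l^{b_l}$ in
\[\Phi=\prod_{1\leq i<j\leq l}\frac{z_i-z_j}{z_i+z_j},\qquad\text{where}\quad
\frac{z_i-z_j}{z_i+z_j}=1+2\sum_{c\geq1}(-1)^c(z_j/z_i)^c.\]
\end{defn}

The next two lemmas are classical. The first goes back to Schur, and the second is a special case of Morris's recursion \cite{Mor}.

\begin{lem}\label{frob}
Let $\la\in\sD_n$ have length $l$, and let $f\in\Ga$ be homogeneous of degree $n$. Then $\lan f,Q_\la\ran$ is the coefficient of $z^\la$ in $f(z_1,\dots,z_l)\Phi$. In particular, it is an integer if $f$ has integer coefficients in the monomial basis.
\end{lem}
\begin{proof}
Let $\Psi=Y(z_1)\cdots Y(z_l)(1)$. Normal ordering gives
\[\Psi=\Phi\cdot\exp\Big(\sum_{k\text{ odd}}\frac{2\pw_k}{k}(z_1^k+\dots+z_l^k)\Big).\]
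Hence $f^\perp\Psi=f(z_1,\dots,z_l)\Psi$. Pair with $1$ and take the coefficient of $z^\la$.
\end{proof}

An odd number $t$ is a \emph{bar length} of a strict partition $\la$ if $t$ is the sum of two parts of $\la$, or if $\la$ has a part $a\geq t$ such that $a-t$ is not a part.

\begin{lem}\label{bar}
If the odd number $t$ is not a bar length of $\la$, then $\pw_t^\perp Q_\la=0$.
\end{lem}
\begin{proof}
By (\ref{com}), $\pw_t^\perp Q_\la=\sum_iY_{\la_1}\cdots Y_{\la_i-t}\cdots Y_{\la_l}(1)$. If $\la_i\geq t$, then $\la_i-t$ is another part of $\la$. The $i$th term then has a repeated positive index and vanishes by (\ref{cl}). If $\la_i<t$, then $Y_{\la_i-t}$ anticommutes with all the operators to its right and annihilates $1$.
\end{proof}

\begin{lem}\label{wick}
(1) If $W(b)\neq0$, then $b$ has equally many positive and negative entries, say $\nu$ of each, and $2^\nu$ divides $W(b)$.

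(2) $W(0)=1$. If the only nonzero entries of $b$ are $b_i=c>0$ and $b_j=-c$, then $W(b)=\pm2$ for $j<i$ and $W(b)=0$ for $j>i$.
\end{lem}
\begin{proof}
We may assume that $l$ is even, by adjoining a variable $z_{l+1}=0$ if necessary. Schur's identity \cite[Ch. III, \S8, Ex. 5]{Mac} states that $\Phi$ is the Pfaffian of the matrix $\big((z_i-z_j)/(z_i+z_j)\big)$. In each term of the Pfaffian, every variable occurs in exactly one factor. Such a factor contributes either $1$ or $\pm2(z_j/z_i)^c$ with $i<j$ and $c\geq1$. This proves (1). For (2), use also that the skew-symmetric matrix with all entries $1$ above the diagonal has Pfaffian $1$.
\end{proof}

Now fix $\la\in\sD_n$ of length $l$ and $\rho\in\sO_n$, and put
\[\De=\ell(\rho^*)-\ell(\la).\]

\begin{defn}
A \emph{distribution} of $\rho$ is a tuple $(\rho^1,\dots,\rho^l)$ of partitions, possibly empty, with $\sum_im_k(\rho^i)=m_k(\rho)$ for all $k$. We think of $\rho^i$ as placed in the $i$th row of $\la$, and set
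\[b_i=\la_i-|\rho^i|,\qquad n_i=\ell\big((\rho^i)^*\big),\qquad
\ka=\sum_in_i-\ell(\rho^*),\qquad \nu=\#\{i:b_i>0\}.\]
\end{defn}

Expanding $\pw_\rho(z_1,\dots,z_l)$ in Lemma \ref{frob}, we obtain
\begin{equation}\label{exp}
X^\la_\rho=\sum_{(\rho^1,\dots,\rho^l)}W(b)\prod_k\binom{m_k(\rho)}{m_k(\rho^1),\dots,m_k(\rho^l)}.
\end{equation}
The following estimate for the terms of this sum is the key to $\S4$.

\begin{prop}\label{term}
Consider a distribution with $W(b)\neq0$. Then $\ka\geq0$, the corresponding term of (\ref{exp}) is divisible by $2^{\ka+\nu}$, and
\begin{align}
\#\{i:n_i\geq2\}&\leq\ka+\nu+\De,\label{t1}\\
\#(\la\setminus\rho^*)&\leq3(\ka+\nu)+\De.\label{t2}
\end{align}
\end{prop}
\begin{proof}
Let $S(m)$ be the sum of the binary digits of $m$, so that $v_2(m!)=m-S(m)$. Since $\ell(\rho^*)=\sum_kS(m_k(\rho))$, and similarly for each $\rho^i$, the product of multinomial coefficients has valuation exactly $\ka$. Lemma \ref{wick} supplies the factor $2^\nu$.

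Next, $\sum_i(n_i-1)=\ka+\De$. A summand is negative only if $\rho^i$ is empty. In that case it equals $-1$ and $b_i=\la_i>0$, so there are at most $\nu$ negative summands. This gives (\ref{t1}).

Finally, let $\tau$ be the multiset union of the partitions $(\rho^i)^*$. Repeatedly replacing two equal parts by their sum transforms $\tau$ into $\rho^*$, and this takes exactly $\ka$ steps. At most $2\ka$ of the original parts of $\tau$ are used in these steps, and all the others are parts of $\rho^*$. If $b_i=0$ and $n_i=1$, then $(\rho^i)^*$ consists of the single part $\la_i$. So each row with $\la_i\notin\rho^*$ is of one of three kinds:

(a) $b_i\neq0$, which happens for $2\nu$ rows by Lemma \ref{wick};

(b) $n_i\geq2$, which happens for at most $\ka+\nu+\De$ rows;

(c) $(\rho^i)^*=(\la_i)$ and this part is used, which happens for at most $2\ka$ rows.

\noindent Adding the three bounds gives (\ref{t2}).
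\end{proof}

\begin{cor}\label{val}
Suppose that $X^\la_\rho\neq0$, and let $w=v_2(X^\la_\rho)$. Then
\begin{equation}\label{key}
w\geq\max(0,-\De),\qquad 3w\geq\#(\la\setminus\rho^*)-\De=2\,\#(\la\setminus\rho^*)-\#(\rho^*\setminus\la).
\end{equation}
Moreover, for all $\la$ and $\rho$, the integer $X^\la_\rho$ is congruent modulo $2$ to the number of ways of assigning the parts of $\rho^*$ to the rows of $\la$ so that row $i$ receives the total $\la_i$ for every $i$.
\end{cor}
\begin{proof}
Some nonzero term of (\ref{exp}) has valuation at most $w$, and hence $\ka+\nu\leq w$. Now (\ref{key}) follows from (\ref{t1}) and (\ref{t2}). The odd terms of (\ref{exp}) are those with $\ka=0$ and $b=0$. The condition $\ka=0$ says that $\rho^*$ is the disjoint union of the $(\rho^i)^*$, which proves the congruence.
\end{proof}

\section{Spin character values at the prime $2$}

In this section we write
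\[u=\ell(\rho)-\ell(\la),\qquad g=\ell(\rho)-\ell(\rho^*)\geq0,\]
so that $\De=u-g$. By (\ref{schur}), a nonzero entry satisfies
\begin{equation}\label{vw}
v_2(\zeta^\la_\rho)=w+\lfloor u/2\rfloor,\qquad w=v_2(X^\la_\rho).
\end{equation}

\subsection{The odd entries}

\begin{theorem}\label{odd}
For $\la\in\sD_n$ and $\rho\in\sO_n$, the entry $\zeta^\la_\rho$ is odd if and only if one of the following holds.

(1) $\la=\rho^*$ and $\ell(\rho)-\ell(\la)\leq1$.

(2) $\rho$ is strict, and $\la$ is obtained from $\rho$ by replacing two parts by their sum.

(3) $\rho$ is strict, and $\la$ is obtained from $\rho$ by splitting one part into two.
\end{theorem}
\begin{proof}
If $\zeta^\la_\rho$ is odd, then $w=-\lfloor u/2\rfloor$. The inequalities $w\geq0$ and $w\geq g-u$ of (\ref{key}) give $u\leq1$ and $\lceil u/2\rceil\geq g$. Hence
\[(u,g)\in\{(0,0),\ (1,1),\ (1,0),\ (-1,0)\}.\]
Each of (1)--(3) also places $(u,g)$ in this set, so it suffices to examine these four cases.

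If $(u,g)=(0,0)$ or $(1,1)$, then $\zeta^\la_\rho=X^\la_\rho$ and $\ell(\la)=\ell(\rho^*)$. An assignment as in Corollary \ref{val} gives one part to each row. So there is exactly one assignment if $\la=\rho^*$, and none otherwise.

If $(u,g)=(1,0)$, then $\rho=\rho^*$ is strict and $\zeta^\la_\rho=X^\la_\rho$. An assignment gives two parts to one row and one part to every other row. It exists precisely in situation (2). It is then unique, because the two parts must be the elements of $\rho\setminus\la$.

If $(u,g)=(-1,0)$, then $\rho$ is strict, $\De=-1$ and $\zeta^\la_\rho=X^\la_\rho/2$. All multinomial coefficients in (\ref{exp}) equal $1$, so $\ka=0$. By (\ref{t1}) every nonzero term has $\nu\geq1$, and modulo $4$ only those with $\nu=1$ matter. For such a term, (\ref{t1}) shows that no row receives two or more parts. Thus one row $i$ is empty, one row $j$ receives the part $\la_i+\la_j$, and every other row $k$ receives $\la_k$. This is possible precisely in situation (3), and then $\{\la_i,\la_j\}=\la\setminus\rho$. By Lemma \ref{wick} (2), one of the two choices of the empty row contributes $\pm2$ and the other contributes $0$. Hence $X^\la_\rho\equiv2\pmod4$ in situation (3), and $X^\la_\rho\equiv0\pmod 4$ otherwise.
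\end{proof}

\begin{cor}\label{count}
The column of $\rho\in\sO_n$ contains $(n-\ell(\rho))/2+1$ odd entries if $g=0$, one odd entry if $g=1$, and none if $g\geq2$. The number of odd entries in the spin character table is
\[\sum_{\rho\in\sD_n\cap\sO_n}\Big(\frac{n-\ell(\rho)}2+1\Big)+\sum_{k\text{ odd},\ 2k\leq n}d_o(n-2k)\ \sim\ \frac{n^{1/4}}{4\cdot24^{1/4}}\,e^{\pi\sqrt{n/6}},\]
where $d_o(0)=1$.
\end{cor}
\begin{proof}
Let $\rho$ be strict of length $r$. Situation (1) gives one partition $\la$, and (2) gives $\binom r2$. In (3) we split a part $t$ into an odd part $a<t$ with $a\notin\rho$ and the even part $t-a$. This can be done in
\[\sum_{t\in\rho}\frac{t-1}2-\binom r2=\frac{n-r}2-\binom r2\]
ways, and different choices give different $\la$. If $g\geq1$, only (1) can occur, and it does so exactly when $g=1$. Further, $g=1$ means that $\rho^*$ has a single even part and that this part is twice an odd number. This proves the exact formula.

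Since $r\leq\sqrt n$, the first sum is asymptotic to $n\,d_o(n)/2$. By (\ref{asy}) the second sum is $o(n\,d_o(n))$.
\end{proof}

\begin{exam}
The spin character table for $n=6$ is as follows.
\[\begin{array}{|c|r|r|r|r|}
\hline
\la\,\backslash\,\rho&1^6&31^3&3^2&51\\ \hline
6&4&2&1&1\\ \hline
51&16&2&-2&-1\\ \hline
42&20&-2&2&0\\ \hline
321&4&-1&-2&1\\ \hline
\end{array}\]
The columns $31^3$ and $3^2$ have $g=1$, and their odd entries lie in the rows $(31^3)^*=321$ and $(3^2)^*=6$. The column $51$ has one odd entry of each of the types (1), (2) and (3).
\end{exam}

\subsection{Higher powers of $2$}
Entries of small valuation are almost as rare as odd ones.

\begin{theorem}\label{nonzero}
Let $N(n,v)$ be the number of entries of the spin character table with $2$-adic valuation at most $v$.

(1) If $0\leq v=o(\sqrt n)$, then $N(n,v)=d(n)^{1/\sqrt2+o(1)}$.

(2) There is a constant $c>0$ such that all but a proportion $O(d(n)^{-1/4})$ of the nonzero entries are divisible by $2^{\lfloor c\sqrt n\rfloor}$.
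\end{theorem}
\begin{proof}
Suppose that $v_2(\zeta^\la_\rho)\leq v$, and put $V=2v+1$. By (\ref{vw}) we have $2w+u\leq V$. Since $w\geq g-u$, it follows that
\begin{equation}\label{wg}
w+g\leq V.
\end{equation}
The second inequality in (\ref{key}) now gives
\begin{align*}
\#(\la\setminus\rho^*)&\leq3w+u-g\leq V+w\leq2V,\\
\#(\rho^*\setminus\la)&=\#(\la\setminus\rho^*)+\De\leq3w+2u-2g\leq2V.
\end{align*}
Each even part of $\rho^*$ contributes at least $1$ to $g$, so $\rho^*$ has at most $V$ even parts.

The pair $(\la,\rho)$ is determined by four sets: the odd parts of $\rho^*$, the even parts of $\rho^*$, $\rho^*\setminus\la$ and $\la\setminus\rho^*$. By (\ref{asy}), the first can be chosen in at most $\exp((\pi/\sqrt6+o(1))\sqrt n)$ ways. Each of the others has at most $2V$ elements and sum at most $n$. There are $\binom nk$ ordered $k$-tuples of positive integers with sum at most $n$. So for an integer $K$ with $2V\leq K\leq\sqrt n$, the number of such sets is at most
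\[\sum_{k\leq K}\frac{n^k}{k!^2}\leq(K+1)\Big(\frac{e^2n}{K^2}\Big)^K.\]
Hence, for every sufficiently small fixed $\delta>0$,
\begin{equation}\label{Nv}
\log N(n,\delta\sqrt n)\leq\Big(\frac\pi{\sqrt6}+O\big(\delta\log(1/\delta)\big)+o(1)\Big)\sqrt n.
\end{equation}
Letting $\delta\to0$ gives the upper bound in (1). The lower bound is Corollary \ref{count}.

As $1/\sqrt2<3/4$, we can choose $c>0$ in (\ref{Nv}) so that $N(n,c\sqrt n)\leq d(n)^{3/4}$ for large $n$. The table has at least $d(n)$ nonzero entries, namely the degrees. This proves (2).
\end{proof}

\begin{rem}
Inequality (\ref{wg}) contains the bound $v_2(\zeta^\la_\rho)\geq\lfloor g/2\rfloor$ of \cite{BO}, which depends only on the column. The proof above also needs the second inequality of (\ref{key}), which compares the row with the column.
\end{rem}

For a typical entry we can make the constants explicit and show that the exponent $1/2$ is optimal.

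\begin{theorem}\label{typ}
Fix $\epsilon>0$. All but a proportion $O_\epsilon(1/n)$ of the pairs $(\la,\rho)$ satisfy
\[v_2(X^\la_\rho)\geq\Big(\frac1{\pi\sqrt3}-\epsilon\Big)\sqrt n,\qquad
v_2(\zeta^\la_\rho)\geq\Big(\frac{\sqrt3}{4\pi}-\epsilon\Big)\sqrt n\log n,\]
and, unless $\zeta^\la_\rho=0$, also $v_2(X^\la_\rho)\leq v_2(\zeta^\la_\rho)\ll\sqrt n(\log n)^2$.
\end{theorem}
\begin{proof}
Under $\bP$, the partitions $\la$ and $\mu=\rho^*$ are independent and uniform in $\sD_n$. By (\ref{key}), we have $3v_2(X^\la_\rho)\geq T$, where $T=2\,\#(\la\setminus\mu)-\#(\mu\setminus\la)$.

Take instead $\la$ and $\mu$ independently from the strict model. Then $T$ is a sum over $k$ of independent variables. The $k$th one takes each of the values $2$ and $-1$ with probability $\xi^k/(1+\xi^k)^2$, and is $0$ otherwise. Let
\[G=\sum_{k\geq1}\frac{\xi^k}{(1+\xi^k)^2}=\frac s2+O(1).\]
For $0<\theta\leq1$,
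\[\bE e^{-\theta T}\leq\exp\big(G(e^{-2\theta}+e^\theta-2)\big)\leq\exp\big(G(3\theta^2-\theta)\big).\]
We may assume that $\epsilon<1$. Taking $\theta=\epsilon/6$, we get $\Pr(T\leq(1-\epsilon)G)\leq e^{-\epsilon^2G/12}$. Conditioning both partitions to have size $n$ costs a factor $O(n^{3/2})$, as in Lemma \ref{cond}. Since $s/6=\sqrt n/(\pi\sqrt3)$, the first bound follows.

The second bound, and the inequality $v_2(X^\la_\rho)\leq v_2(\zeta^\la_\rho)$, follow from (\ref{schur}), Lemma \ref{len} and $\ell(\la)\leq\sqrt{2n}$. Finally, column orthogonality in $\widetilde S_n$ gives $|\zeta^\la_\rho|^2\leq2z_\rho\leq2n^{\ell(\rho)}$. Together with Lemma \ref{len}, this gives the upper bound.
\end{proof}

\section{Odd primes and Miller's problem}

In this section $p$ is an odd prime, so that $v_p(\zeta^\la_\rho)=v_p(X^\la_\rho)$.

\begin{defn}
A \emph{$p$-cluster of weight $t$} in $\rho\in\sO_n$ is a submultiset of $\rho$ with sum $t=kp^h$, all of whose parts have the form $kp^i$ with $i\geq0$. Here $k$ is prime to $2p$.
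\end{defn}

\begin{prop}\label{merge}
Suppose that $\rho$ contains $r$ disjoint $p$-clusters, and that none of their weights is a bar length of $\la$. Then $p^r$ divides $X^\la_\rho$.
\end{prop}
\begin{proof}
We have $\pw_{kp^i}\equiv\pw_k^{\,p^i}\pmod p$ coefficientwise in the monomial basis. So a cluster $\sigma$ of weight $t=kp^h$ satisfies $\pw_\sigma\equiv\pw_k^{\,p^h}\equiv\pw_t$. Thus we can write
\[\pw_\rho=\pw_\tau\prod_{i=1}^r(\pw_{t_i}+pf_i),\]
where $t_1,\dots,t_r$ are the weights, $\tau$ consists of the remaining parts, and each $f_i\in\Ga$ has integer coefficients in the monomial basis. By Lemma \ref{bar}, every multiple of $\pw_{t_i}$ in $\Ga$ is orthogonal to $Q_\la$. Therefore
\[X^\la_\rho=p^r\lan\pw_\tau f_1\cdots f_r,Q_\la\ran,\]
and the last scalar product is an integer by Lemma \ref{frob}.
\end{proof}

The next lemma adapts the count of $t$-cores in \cite[Lemma 5]{Mo}.

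\begin{lem}\label{few}
For odd $t\leq n/2$, the proportion of $\la\in\sD_n$ having $t$ as a bar length is $O\big((s+t)e^{-t/s}\big)$.
\end{lem}
\begin{proof}
Such a $\la$ arises from an element of $\sD_{n-t}$ by adding $t$ to one part, by inserting the part $t$, or by inserting two parts with sum $t$. So there are at most $(\sqrt{2n}+1+t/2)\,d(n-t)$ of them. By (\ref{asy}) and the inequality $\sqrt{n-t}\leq\sqrt n-t/(2\sqrt n)$, we have $d(n-t)/d(n)\ll e^{-t/s}$.
\end{proof}

\begin{prop}\label{prob}
There is an absolute constant $c>0$ with the following property. Let $\log s\leq x\leq2\log s$, let $p\leq x$ be an odd prime, and put $R=s\,e^{-x+x/p}/x^2$. Then
\[\bP\big(v_p(X^\la_\rho)<cR\big)\ll s\,x\,e^{-x}+n^{3/4}e^{-cR}.\]
\end{prop}
\begin{proof}
Let $j=\lfloor x/p\rfloor\geq1$, let $j'$ be the least integer with $p^{j'}\geq x+1$, and put $h=j+j'$. Denote by $\mathcal K$ the set of $k$ prime to $2p$ with
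\[xs\leq kp^h\leq(x+1)s.\]
Since $(\log p)/p\leq(\log3)/3<3/8$ and $p^{j'}<p(x+1)$, we have $p^h\leq s^{3/4}$ for large $n$. Hence $\#\mathcal K\geq s/(4p^h)$.

Call $k\in\mathcal K$ \emph{rich} for $\rho$ if
\[\sum_{i=0}^jkp^i\,m_{kp^i}(\rho)\geq kp^h.\]
In this case $\rho$ contains a $p$-cluster of weight $kp^h$. Indeed, add up the parts of sizes $k,kp,\dots,kp^j$ in decreasing order. Each new part divides both the current sum and $kp^h$, so the sum cannot jump over $kp^h$. The clusters obtained from different $k$ are disjoint.

We count the rich $k$ in the odd model, where these events are independent. The model can be realized by $m_a=\lfloor sE_a/a\rfloor$, with $E_a$ independent exponential variables of mean $1$. For $k\in\mathcal K$ we have $kp^j\leq s$, and so
\[\sum_{i=0}^jkp^im_{kp^i}\geq s\sum_{i=0}^jE_{kp^i}-\frac32s.\]
Thus $k$ is rich whenever $\sum_{i=0}^jE_{kp^i}\geq x+3$. By the formula for the tail of the gamma distribution, this has probability at least $e^{-x-3}x^j/j!$. Put $y=x/p$. From $j!\leq e\,j^{j+1/2}e^{-j}$ we get $y^j/j!\geq e^{y-2}/\sqrt y$, while $p^{j'}\sqrt y\leq(x+1)\sqrt{px}\leq2x^2$. The expected number of rich $k$ is therefore at least
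\[\frac{s\,e^{-x-3}}{4p^{j'}}\cdot\frac{y^j}{j!}\geq c_0R,\qquad c_0=e^{-5}/8.\]
By Chernoff's inequality and Lemma \ref{cond}, all but a proportion $O(n^{3/4}e^{-c_0R/8})$ of the $\rho\in\sO_n$ have at least $c_0R/2$ rich values of $k$.

Fix such a $\rho$. By Lemma \ref{few}, each of the corresponding weights $kp^h$ is a bar length of a uniform $\la\in\sD_n$ with probability $O(sxe^{-x})$. By Markov's inequality, the probability that more than half of them are bar lengths is also $O(sxe^{-x})$. For all other $\la$, Prop. \ref{merge} gives $v_p(X^\la_\rho)\geq c_0R/4$. So we may take $c=c_0/8$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m$ be a positive integer. Let $p$ be its largest odd prime factor, or $p=3$ if there is none. Then the number of entries of the spin character table of $\widetilde S_n$ which are not divisible by $m$ is
\[O_m\big(d(n)^2\,n^{-1/(2p)}\big).\]
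The same holds for the normalized table $(X^\la_\rho)$.
\end{theorem}
\begin{proof}
The power of $2$ in $m$ is handled by Theorem \ref{typ}. Choose $\theta$ with $1+1/p<\theta<1+1/(p-1)$, and apply Prop. \ref{prob} with $x=\theta\log s$ to each odd prime factor of $m$. Since $\theta(1-1/p)<1$, in each case $R$ is at least a fixed positive power of $n$. So $cR$ exceeds the required valuation, and $n^{3/4}e^{-cR}$ is negligible. Finally, $sxe^{-x}=xs^{1-\theta}=O_m(n^{-1/(2p)})$.
\end{proof}

\begin{theorem}\label{unif}
Let $L=\log n/(14\log\log n)$. All but a proportion $O(1/\log n)$ of the entries of the spin character table are divisible by
\[2^{\lfloor\sqrt n\rfloor}\prod_{3\leq p\leq L}p^{\,r_p},\qquad r_p=\Big\lfloor\frac{n^{1/(2p)}}{(\log n)^6}\Big\rfloor,\]
the product being over primes. In particular, they are divisible by every $m\leq n$ whose prime factors are at most $L$.
\end{theorem}
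\begin{proof}
Take $x=\log s+3\log\log s$ in Prop. \ref{prob}. For an odd prime $p\leq L$ we have $n^{1/(2p)}\geq(\log n)^7$, and therefore
\[R\gg n^{1/(2p)}(\log n)^{-5}\geq(\log n)^2.\]
So $cR\geq r_p$ for large $n$, and the exceptional proportion for $p$ is $O((\log n)^{-2})$. Sum over the fewer than $\log n$ primes involved, and use Theorem \ref{typ} for the prime $2$. The last assertion holds because $r_p\geq\lfloor\log n\rfloor$.
\end{proof}

\begin{rem}
Let $\widetilde A_n$ be the double cover of the alternating group. At a class of cycle type $\rho\in\sO_n$ with $\rho\neq\la$, an irreducible spin character of $\widetilde A_n$ labeled by $\la$ takes one of the values $\pm\zeta^\la_\rho$ or $\pm\zeta^\la_\rho/2$ \cite[Ch. 8]{HH}. Hence Theorem \ref{main}, applied to $2m$, also solves Miller's problem for the spin characters of $\widetilde A_n$ on these classes.
\end{rem}

For odd primes our exceptional sets are too large to be compared with the number of nonzero entries. Thus we do not know whether the analogue of Theorem \ref{nonzero} (2) holds for them, even for a fixed modulus.

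\begin{ques}
Let $m$ be odd. Are almost all nonzero entries of the spin character table divisible by $m$?
\end{ques}

\end{document}
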